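\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[Stability of the perfect diamond]{Stability of the perfect diamond in rotor-router aggregation on the layered square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\src}{\mathtt{s}}
\newcommand{\tgt}{\mathtt{t}}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Kager and Levine found initial rotors on the layered square lattice for which rotor-router aggregation grows a perfect diamond. We construct such initial rotors for every choice of cyclic orders, and show that changing $k$ of them moves the boundary of the cluster by at most $(1+o(1))\log k$, however large the cluster is. In particular, for arbitrary rotors the cluster is a diamond of radius $n$ up to an error of $(2+o(1))\log n$. The order $\log k$ is optimal for all large $k\le n^2$. Errors of order $\log n$ occur even for rotors that are constant on each quadrant.
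\end{abstract}

\maketitle

\section{Introduction}

In a rotor-router walk \cite{PDDK96}, each vertex sends successive chips along its outgoing edges in a fixed cyclic order. Many averages of random walk are reproduced by this deterministic rule with very small error \cite{CS06,HP10}. The associated growth model is \emph{rotor-router aggregation}. It starts from $A_0=\{o\}$, where $o$ is the origin. To form $A_{m+1}$, a chip walks from $o$ until it first leaves $A_m$, and the site where it stops is added. The rotors keep their positions from one chip to the next.

On $\Z^d$, Levine and Peres \cite{LP09,LP17} proved that for any initial rotors the cluster is a Euclidean ball, up to an error logarithmic in the radius. On a few graphs the error can vanish altogether. Examples are regular trees \cite{LL09}, certain cylinders \cite{P16}, and the graph studied here.

The \emph{layered square lattice} $\hat\Z^2$ has vertex set $\Z^2$ and the usual four edges out of each site, with one exception. At a site $z\ne o$ on a coordinate axis, the edge pointing towards $o$ is replaced by a second edge pointing away from $o$. For $z=(x,y)$ write $|z|=|x|+|y|$, and define the diamonds and layers
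\[ D_n=\{z\in\Z^2:|z|\le n\},\qquad L_n=\{z\in\Z^2:|z|=n\}. \]
Kager and Levine \cite{KL10b} proved that for one particular system $\rho_0$ of clockwise rotors,
\begin{equation}\label{eq:perfect}
A_{2n(n+1)}=D_n\qquad\text{for all } n\ge0.
\end{equation}
They also proved that the random analogue, internal DLA, has the diamond as its limiting shape \cite{KL10a}. The proof of \eqref{eq:perfect} is an exact computation, and we know of no earlier shape theorem for general rotors on $\hat\Z^2$.

We determine how far \eqref{eq:perfect} can fail when the rotors are changed. The \emph{inner error} $\eta_n^-$ and the \emph{outer error} $\eta_n^+$ are the least nonnegative integers such that
\[ D_{n-\eta_n^-}\subset A_{2n(n+1)}\subset D_{n+\eta_n^+}. \]
A \emph{rotor system} specifies a cyclic order and an initial rotor at each site. Our main result involves a local condition on rotor systems, called \emph{balance}, which is defined below.

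\begin{theorem}\label{thm:main}
{\rm(i)} The system $\rho_0$ is balanced. For every choice of cyclic orders at the sites of $\hat\Z^2$, some choice of initial rotors is balanced.

{\rm(ii)} There is an absolute constant $C$ such that for all $n,k\ge0$, every rotor system that agrees with a balanced one at all but at most $k$ sites of $D_n$ satisfies
\[ \max(\eta_n^-,\eta_n^+)\le\log(k+1)+C\log^{2/3}(k+1). \]
\end{theorem}

Logarithms are natural. The case $k=0$ contains \eqref{eq:perfect} and extends it to all cyclic orders. Fixing $k$ shows that a finite change causes an error that is bounded for all time. When $k=|D_n|$ the hypothesis is empty, so \emph{every} rotor system satisfies
\[ \max(\eta_n^-,\eta_n^+)\le(2+o(1))\log n. \]
Since the sets $A_m$ increase, the limiting shape is always the diamond.

The bound has the right order over the whole range of $k$, even for clockwise rotors.

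\begin{theorem}\label{thm:sharp}
There are constants $c,k_0>0$ such that whenever $k_0\le k\le n^2$, some clockwise rotor system differing from $\rho_0$ at no more than $k$ sites satisfies $\min(\eta_n^-,\eta_n^+)\ge c\log k$.
\end{theorem}

The system in Theorem~\ref{thm:sharp} depends on $n$ and $k$. With other cyclic orders, a single simple system has errors of the largest possible order at all large times. We write $\mathsf{N,E,S,W}$ for the four directions.

\begin{theorem}\label{thm:quadrant}
Suppose that each site $(x,y)$ with $xy>0$ sends its first four chips in the directions $\mathsf{N,E,W,S}$, and each site with $xy<0$ in the directions $\mathsf{S,E,W,N}$. Then for any rotors on the axes, $\min(\eta_n^-,\eta_n^+)\ge c\log n$ for all large $n$, where $c>0$ is an absolute constant.
\end{theorem}

Both lower bounds are obtained at the tips of the diamond, where the boundary meets an axis. We do not determine the optimal constant in front of the logarithm.

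Formally, a rotor system $\rho$ assigns to each site $z$ an ordering $e_z^1,\dots,e_z^4$ of its outgoing edges. The $t$-th chip to leave $z$ uses $e_z^i$, where $i\equiv t\bmod4$. Thus $e_z^4$ is the initial rotor. A replaced edge on an axis keeps the name of its original direction, and $\rho$ is \emph{clockwise} if every ordering is a cyclic shift of $\mathsf{NESW}$. The system $\rho_0$ has the ordering $\mathsf{ESWN}$ at $o$ and on $\{x\ge0,\,y>0\}$, and is extended to the other sites by quarter-turn symmetry. Every rotor-router walk leaves every finite set, because a site visited infinitely often sends infinitely many chips to the next layer.

The upper bound rests on the following \emph{layering property}. A site of $L_j$, $j\ge1$, has two incoming edges from $L_{j+1}$. It has two incoming edges from $L_{j-1}$ if $j\ge2$, and one if $j=1$. The origin has no incoming edges. Hence the edges that do not start at $o$ fall into pairs of \emph{twins}, which have the same target and start in the same layer. Call $e_z^1$ and $e_z^2$ the \emph{early} edges at $z$. The system $\rho$ is \emph{balanced} if every pair of twins contains exactly one early edge.

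\section{Comparison of Odometers}\label{sec:odometer}

In this section we treat balanced systems, and bound the effect of $k$ changes on the number of chips emitted by each site. Fix $n\ge1$ and a rotor system $\rho$, and write $A=A_{2n(n+1)}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

An edge $e$ has source $\src(e)$ and target $\tgt(e)$. For a function $f$ on $\Z^2$, put $\nabla f(e)=f(\tgt(e))-f(\src(e))$ and
\[ Pf(z)=\frac14\sum_{\src(e)=z}f(\tgt(e)),\qquad \Delta f=Pf-f,\qquad \Delta^*f(z)=\frac14\sum_{\tgt(e)=z}f(\src(e))-f(z). \]
The operators $\Delta$ and $\Delta^*$ are adjoint. Off the axes, both are the usual discrete Laplacian. If $f(z)=G(|z|)$, then the layering property gives
\begin{equation}\label{eq:radial}
\Delta^*f(z)=\tfrac12G(j-1)+\tfrac12G(j+1)-G(j),\qquad |z|=j\ge2.
\end{equation}

Let $\phi:\Z^2\to\N=\{0,1,\dots\}$. If each site $z$ emits $\phi(z)$ chips, then the number of chips sent along $e_z^i$ and the net gain at $z$ are
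\[ N_\phi(e_z^i)=\Bigl\lfloor\frac{\phi(z)+4-i}{4}\Bigr\rfloor,\qquad T\phi(z)=\sum_{\tgt(e)=z}N_\phi(e)-\phi(z). \]
If $\phi'-\phi$ takes values in $4\Z$, then
\begin{equation}\label{eq:fullturn}
T\phi'=T\phi+\Delta^*(\phi'-\phi).
\end{equation}
The \emph{odometer} $u(z)$ is the number of chips emitted by $z$ during the formation of $A$. It vanishes off $A$, and $Tu=1_A-|D_n|\delta_o$. The next lemma is a local form of the least action principle of Friedrich and Levine \cite{FL13}.

\begin{lemma}\label{lem:least}
Let $\Lambda\subset\Z^2\setminus\{o\}$ and $\phi:\Z^2\to\N$. Suppose that $T\phi\le1$ on $\Lambda$, and that $u\le\phi$ at every site outside $\Lambda$ with an edge into $\Lambda$. Then $u\le\phi$ on $\Lambda$.
\end{lemma}

\begin{proof}
Otherwise, consider the first moment at which a site $z\in\Lambda$ is about to emit chip number $\phi(z)+1$. It has received $\phi(z)+2$ chips, since it keeps the first. But each site $z'$ with an edge to $z$ has so far emitted at most $\phi(z')$ chips. So $z$ has received at most $T\phi(z)+\phi(z)\le\phi(z)+1$ chips, a contradiction.
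\end{proof}

We compare $u$ with the function $\bar u$ found in \cite{KL10b}, where it is called $u'_n$. Let $F(j)=(n-j)(n-j+1)$ for $j\le n$, and $F(j)=0$ for $j>n$. Set
\[ \bar u(o)=2n(n+1),\qquad \bar u(z)=F(|z|)\quad(z\ne o),\qquad v=u-\bar u. \]
Then $v(o)=0$. By \eqref{eq:radial} and a direct check on $D_1$,
\begin{equation}\label{eq:ubar}
\Delta^*\bar u=1_{D_n}-|D_n|\delta_o.
\end{equation}

\begin{lemma}\label{lem:balanced}
Part {\rm(i)} of Theorem~\ref{thm:main} holds. If $\rho$ agrees on $D_n$ with a balanced system, then $T\bar u=\Delta^*\bar u$ and $A=D_n$.
\end{lemma}

\begin{proof}
For $\rho_0$, it suffices to check the twins with target $(x,y)$, where $x\ge0$ and $y>0$. Those from the outer layer have positions $\{2,3\}$ in the orderings at their sources. Those from the inner layer have positions $\{1,4\}$ if $x>0$, $y>1$; positions $\{1,3\}$ if $x>0$, $y=1$; and positions $\{2,4\}$ if $x=0$, $y>1$. So $\rho_0$ is balanced.

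Now fix arbitrary cyclic orders. The edges not starting at $o$ carry two perfect matchings: one pairs twins, and the other pairs edges that are opposite in the cyclic order at their common source. A union of two matchings has no odd cycle. We can therefore color these edges red and blue so that matched edges have different colors. The two red edges at a site are then consecutive in its cyclic order. Choosing the initial rotor so that they come first gives a balanced system.

Finally, $\bar u$ is even, is constant on layers, and vanishes off $D_{n-1}$. If $\rho$ agrees on $D_n$ with a balanced system, then twins $e,e'$ satisfy $N_{\bar u}(e)+N_{\bar u}(e')=\bar u(\src(e))/2$. Also $4$ divides $\bar u(o)$, so $T\bar u=\Delta^*\bar u$. Lemma~\ref{lem:least} with $\Lambda=\Z^2\setminus\{o\}$ gives $u\le\bar u$. Thus $A\subset D_n$, and the two sets have the same size.
\end{proof}

The rounding in $N_u$ can produce an error at every site of the cluster. The next lemma shows that, away from the $k$ changed sites, these errors are absorbed by allowing $v$ a bounded slope.

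\begin{lemma}\label{lem:energy}
Suppose that $\rho$ agrees with a balanced system at all but at most $k$ sites of $D_n$. Then there is a function $\xi\ge0$ on the edges with
\begin{equation}\label{eq:energy}
|\nabla v|\le7+4\xi,\qquad \sum_e\xi(e)^2\le96k.
\end{equation}
Moreover, for every integer $R\ge2$ with $R^2\ge k$,
\begin{equation}\label{eq:sup}
|v(z)|\le CR\sqrt{\log R}\qquad\text{whenever }|z|>n-R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\lfloor v/4\rfloor$ and $\xi=(|\nabla\mu|-1)^+$. Then $|\nabla v|\le4|\nabla\mu|+3\le7+4\xi$. Let $\bar N$ be $N_{\bar u}$ computed in the balanced system, and put $J=N_u-\bar N$. By Lemma~\ref{lem:balanced} and \eqref{eq:ubar}, the net inflow of $J$ is $1_A-1_{D_n}$. We have $\mu\le0$ on $D_n\setminus A$, $\mu\ge0$ off $D_n$, and $\mu=0$ off $A\cup D_n$. Therefore
\begin{equation}\label{eq:test}
\sum_{z\notin D_n}\mu(z)\le\sum_z\mu\,(1_A-1_{D_n})=\sum_eJ(e)\nabla\mu(e).
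\end{equation}

Call an edge \emph{bad} if it starts at a site of $D_n$ where the two systems differ. There are at most $4k$ bad edges. The formula for $N_\phi$ shows that $J(e)-\mu(\src(e))$ lies in $\{0,1\}$ if $e$ is not bad, and in $[-2,2]$ in any case. Put $f=\mu(\mu+1)/2$, which is nonnegative because $\mu$ is an integer. If $e$ is not bad, then
\begin{align*}
J(e)\nabla\mu(e)&\le\mu(\src(e))\nabla\mu(e)+(\nabla\mu(e))^+\\
&=\nabla f(e)-\tfrac12|\nabla\mu(e)|\bigl(|\nabla\mu(e)|-1\bigr)\le\nabla f(e)-\tfrac12\xi(e)^2.
\end{align*}
For a bad edge, the same bound holds with an extra term $2|\nabla\mu(e)|\le\xi(e)^2/4+6$. All in-degrees are at most $4$, so $\sum_e\nabla f(e)\le0$. Hence \eqref{eq:test} gives
\begin{equation}\label{eq:energy2}
\sum_{z\notin D_n}\mu(z)+\frac14\sum_e\xi(e)^2\le24k,
\end{equation}
which proves \eqref{eq:energy}.

To prove \eqref{eq:sup}, assume by symmetry that $z$ has nonnegative coordinates. Take a random path of $R$ steps from $z$ by P\'olya's urn rule: from $z+(i,j)$, step east with probability $(i+1)/(i+j+2)$, and north otherwise. After $t$ steps the position is uniform on $t+1$ sites. So the next step uses one of $2(t+1)$ edges, each with probability at most $1/(t+1)$. By the Cauchy--Schwarz inequality, the expected sum of $\xi$ along the path is at most
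\[ \Bigl(96k\sum_{t<R}\frac2{t+1}\Bigr)^{1/2}\le C\sqrt{k\log R}. \]
The endpoint lies outside $D_n$, so by \eqref{eq:energy2} the expected value of $\mu$ there is between $0$ and $24k/R$. Since $|\nabla\mu|\le1+\xi$, we get $|\mu(z)|\le R+C\sqrt{k\log R}+24k/R$. This gives \eqref{eq:sup}.
\end{proof}

\section{Entropy Estimate}\label{sec:entropy}

In this section we bound the total rounding error in an annulus. Random walk on $\hat\Z^2$ is not reversible, and the usual estimates for the Green function of $\Z^2$ do not apply near the axes. We use entropy instead. For earlier uses of entropy to bound gradients of harmonic functions, see \cite{BDKY15}.

For $\phi:\Z^2\to\N$ and a real function $h$, define
\[ \eps_z(\phi,h)=\sum_{i=1}^{\phi(z)\bmod4}\bigl(h(\tgt(e_z^i))-Ph(z)\bigr). \]
The sum over a full turn of the rotor is zero. So if $\phi$ has finite support,
\begin{equation}\label{eq:HP}
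\sum_zh\,T\phi=\sum_eN_\phi(e)\nabla h(e)=\sum_z\phi\,\Delta h+\sum_z\eps_z(\phi,h).
\end{equation}
This is the identity behind the discrepancy bounds of Holroyd and Propp \cite{HP10}. Taking $\phi=u$ and using \eqref{eq:ubar}, we obtain
\begin{equation}\label{eq:basic}
\sum_{A}h-\sum_{D_n}h=\sum_zv\,\Delta h+\sum_z\eps_z(u,h).
\end{equation}

Suppose $h\ge0$, and put $\mathcal Eh=P(h\log h)-Ph\log Ph$, where $0\log0=0$. If $Ph(z)>0$, the numbers $h(\tgt(e_z^i))/(4Ph(z))$ form a probability vector $\pi$. Its relative entropy with respect to the uniform vector is $\mathcal Eh(z)/Ph(z)$. Also, $|\eps_z(\phi,h)|$ is at most $4Ph(z)$ times the total variation distance from $\pi$ to the uniform vector. This distance is at most $3/4$, and by Pinsker's inequality its square is at most half the relative entropy. Thus
\begin{equation}\label{eq:pinsker}
|\eps_z(\phi,h)|\le3Ph(z),\qquad \eps_z(\phi,h)^2\le8\,Ph(z)\,\mathcal Eh(z).
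\end{equation}
Both bounds are trivial if $Ph(z)=0$.

Fix integers $2\le R\le i$, and let
\[ \Omega=\Omega_{i,R}=\{z:i<|z|<i+R\},\qquad q(z)=(|z|-i)(i+R-|z|)\,1_\Omega(z). \]
By \eqref{eq:radial}, $\Delta^*q=-1$ on $\Omega$. For $w\in\Omega$, let $g=g_w\ge0$ be the Green function, determined by $g=0$ off $\Omega$ and $\Delta g=-\delta_w$ on $\Omega$. For every $f$ supported on $\Omega$,
\begin{equation}\label{eq:green}
\sum_zg\,\Delta^*f=-f(w).
\end{equation}
Taking $f=q$ gives $\sum g=q(w)$. Taking for $f$ the indicators of layers shows that the layer sums of $g$ form the Green function of simple random walk on an interval. With $t=|w|-i$, this means
\begin{equation}\label{eq:layersum}
\sum_{L_{i+j}}g=\frac2R\min(j,t)\bigl(R-\max(j,t)\bigr),\qquad0\le j\le R.
\end{equation}

\begin{lemma}\label{lem:entropy}
There is an absolute constant $C_0$ such that for all $\phi:\Z^2\to\N$ and $w\in\Omega$,
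\[ \sum_{z\in\Omega}|\eps_z(\phi,g_w)|\le C_0\sqrt{q(w)\log R}. \]
If $|w|=i+R-1$, the sum is at most $4\log R+C_0$.
\end{lemma}

\begin{proof}
We first bound the entropy $H$ of the probability distribution $g/q(w)$. By symmetry, assume that $w=(x_0,y_0)$ with $|y_0|\le|x_0|$, so that $|y_0|\le i$. Put $d(x,y)=|y|-|y_0|$.

Fix $z\in\Omega$. Let $z'$ be the source of a uniformly random edge into $z$, and let $\tau=d(z')-d(z)$. Off the axes, $\mathbb E\tau=0$. On the $x$-axis, $\mathbb E\tau=1/2$ and $d(z)\le0$. On the $y$-axis, $\mathbb E\tau=-1/2$ and $d(z)\ge0$. In every case $d(z)\,\mathbb E\tau\le0$. Since $|\tau|\le1$ and $|q(z')-q(z)|\le R$, at the site $z$ we have
\begin{align*}
\Delta^*(qd^2)&=d^2\Delta^*q+2qd\,\mathbb E\tau+2d\,\mathbb E\bigl[(q(z')-q)\tau\bigr]+\mathbb E\bigl[q(z')\tau^2\bigr]\\
&\le-d^2+2R|d|+\tfrac14R^2\le-\tfrac12d^2+\tfrac94R^2.
\end{align*}
As $d(w)=0$, equation \eqref{eq:green} with $f=qd^2$ gives $\sum gd^2\le5R^2q(w)$. On each layer, $d$ takes each value at most four times. Jensen's inequality now yields
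\[ H\le\frac{\sum gd^2}{R^2q(w)}+\log\sum_\Omega e^{-d^2/R^2}\le2\log R+C. \]

On $\Omega\setminus\{w\}$ we have $Pg=g$, and so $\mathcal Eg=\Delta(g\log g)$. At $w$ we have $Pg=g-1$, and by convexity $\mathcal Eg\le\Delta(g\log g)+1+\log g$. Moreover
\[ \sum_zq\,\Delta(g\log g)=-\sum_zg\log g=q(w)\bigl(H-\log q(w)\bigr). \]
Since $Pg\le g$ on $\Omega$, the Cauchy--Schwarz inequality and \eqref{eq:pinsker} give
\begin{align*}
\Bigl(\sum_\Omega|\eps_z(\phi,g)|\Bigr)^2&\le8\sum_\Omega\frac gq\cdot\sum_\Omega q\,\mathcal Eg\\
&\le8\,q(w)\Bigl(2\log R+\log\frac{g(w)}{q(w)}+C\Bigr)\sum_\Omega\frac gq.
\end{align*}
We always have $g(w)\le q(w)$, and $\sum_\Omega g/q\le2$ by \eqref{eq:layersum}. This proves the first bound. If $|w|=i+R-1$, then $q(w)=R-1$, and \eqref{eq:layersum} gives $g(w)\le2$ and $\sum_\Omega g/q\le2(1+\log R)/R$. The right side is then at most $16(\log R+C)^2$.
\end{proof}

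\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

Write $u_j^*=\max_{L_j}u$. We first show that a small drop in $u^*$ between two consecutive layers forces the cluster to end soon after. As in \cite{LP17}, the reason is the quadratic growth of the odometer. Here we express it by a barrier, which is built from a second rotor-router process.

\begin{lemma}\label{lem:barrier}
Let $R\le i$ be odd and sufficiently large, and let $q$ be the function associated with $\Omega_{i,R}$. Put
\[ U=4+\max\bigl(u_i^*,\ \tfrac14R^2+C_0R\sqrt{\log R}\,\bigr). \]
Then $u\le U-q+C_0\sqrt{q\log R}$ on $\Omega_{i,R}$.
\end{lemma}

\begin{proof}
Starting from the initial rotors, let one chip from each site of $\Omega$ walk in turn until it leaves $\Omega$. Let $b(z)$ count the chips emitted by $z$. Then $b=0$ off $\Omega$ and $Tb=-1$ on $\Omega$. Identity \eqref{eq:HP} with $h=g_w$ reads $b(w)=q(w)+\sum_\Omega\eps_z(b,g_w)$. By Lemma~\ref{lem:entropy},
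\[ |b-q|\le C_0\sqrt{q\log R}. \]

Let $U'$ be the multiple of $4$ in $[U-4,U)$, and put $\phi=U'-2q+b$. Since $R-1\le q\le R^2/4$ on $\Omega$ and $R$ is large, $0\le\phi\le U'$. Since $R$ is odd, $q$ is even. So \eqref{eq:fullturn} gives $T\phi=-1+2=1$ on $\Omega$. If $|z|\ge i+R$, then $\phi(z)=U'$, and hence $T\phi(z)\le0$. Finally $u\le U'=\phi$ on $L_i$. Lemma~\ref{lem:least} with $\Lambda=\{|z|>i\}$ gives $u\le\phi$ on $\Omega$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $M$ be sufficiently large, and let $j\ge3M$. If $u_j^*\le u_{j+1}^*+2M$, then $|z|\le j+M+CM^{2/3}$ for all $z\in A$.
\end{lemma}

\begin{proof}
Choose an odd $R\le2M+C\sqrt{M\log M}$ with $R-1-C_0\sqrt{R\log R}>2M+4$. Apply Lemma~\ref{lem:barrier} with $i=j$. On $L_{j+1}$ it gives $u_{j+1}^*<U-2M-4$, whence $u_j^*<U-4$. So the maximum defining $U$ is attained by its second term. On the layer $j_1=j+(R+1)/2$ we have $q=(R^2-1)/4$, and therefore $u_{j_1}^*\le CM\sqrt{\log M}$.

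Apply the lemma again, with $i=j_1$ and an odd width $R'$ between $2M^{3/5}$ and $3M^{3/5}$. Again the second term attains the maximum. With $j_2=j_1+(R'+1)/2$, we get $u_{j_2}^*\le V$ for some positive $V\in4\N$ with $V\le CM^{3/5}\sqrt{\log M}$. Lemma~\ref{lem:least} with $\phi\equiv V$ shows that $u\le V$ on $\{|z|\ge j_2\}$.

Suppose that $z_0\in A$ and $|z_0|=j_2+t$ with $t\ge1$. Let $\alpha_l$ be the number of sites $z\in A$ with $|z-z_0|\le l$. For $l<t$, each chip that settled at one of these sites was at some time emitted by a site $z\in A$ with $|z-z_0|=l+1$. Hence $\alpha_l\le V(\alpha_{l+1}-\alpha_l)$. Since $\alpha_0=1$, it follows that
\[ (1+1/V)^t\le\alpha_t\le|D_t|. \]
So $t\le CV\log V\le CM^{2/3}$. As $j_2\le j+M+CM^{2/3}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i), and part (ii) for $k=0$, are contained in Lemma~\ref{lem:balanced}. Let $k\ge1$. We may assume $k\le|D_n|$. The hypothesis persists when $k$ is increased, and trivially $\eta_n^\pm\le|D_n|$. After enlarging $C$, we may therefore also assume that $k$ exceeds a large absolute constant.

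Let $R=\lfloor\sqrt k/10\rfloor$, so that $R\le n/4$ and $k\le(20R)^2$. If $\ell=n-|z|\ge R$, then \eqref{eq:sup} with $20\ell$ in place of $R$ gives $u(z)\ge\ell^2-C\ell\sqrt{\log\ell}>0$. Hence $D_{n-R}\subset A$.

Next let $n-R\le j<n$ and $w\in L_j$. Put $i=j+1-R\ge R$, and let $g=g_w$ be the Green function of $\Omega=\Omega_{i,R}\subset D_n$. Identity \eqref{eq:basic} with $h=g$ becomes
\[ v(w)=\sum_{L_i\cup L_{j+1}}v\,Pg+\sum_{\Omega\setminus A}g+\sum_z\eps_z(u,g). \]
By the layering property and \eqref{eq:layersum},
\[ \sum_{L_i}Pg=\frac12\sum_{L_{i+1}}g=\frac1R,\qquad \sum_{L_{j+1}}Pg=\frac12\sum_{L_j}g=1-\frac1R. \]
So by \eqref{eq:sup} with $20R$ in place of $R$, we have $\sum_{L_i}|v|\,Pg\le C\sqrt{\log R}$. The terms $|\eps_z(u,g)|$ with $z\notin\Omega$ sum to at most $3$, by \eqref{eq:pinsker}. Those with $z\in\Omega$ sum to at most $4\log R+C_0$, by Lemma~\ref{lem:entropy}. Substituting $v=u-\bar u$ and $F(j)-F(j+1)=2(n-j)$, we find
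\begin{equation}\label{eq:slope}
\biggl|\,u(w)-\sum_{L_{j+1}}u\,Pg-\sum_{\Omega\setminus A}g-2(n-j)-\frac{F(j+1)}R\,\biggr|\le2K,
\end{equation}
where $K=\lceil\log k+C\sqrt{\log k}\,\rceil$. Since $k$ is large, $K(K+1)\le R$.

If $j<n-K$, then \eqref{eq:slope} gives $u(w)>0$. Thus $D_{n-K-1}\subset A$, that is, $\eta_n^-\le K+1$.

Now take $j=n-K-1$. Then $\Omega\subset A$ and $F(j+1)\le R$, so \eqref{eq:slope} gives $u_j^*\le u_{j+1}^*+4K+3$. Lemma~\ref{lem:outer} with $M=2K+2$ yields $\eta_n^+\le K+CK^{2/3}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:quadrant}}\label{sec:lower}

We apply \eqref{eq:basic} to a function with a pole just beyond the tip $(n,0)$. The rotors are chosen so that the rounding errors have the same sign to first order, as in lower bounds for the discrepancy of rotor walks \cite{DF09}. We cannot prescribe the odometer modulo $4$, so we must also show that many of these errors are nonzero.

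Let $r\le n/10$ be a large integer, and let $s=\lceil r^{3/4}\rceil$. For a point $(x,y)$, put $a=n+s-x$ and
\[ p(x,y)=\frac{a-|y|}{a^2+y^2}, \]
with $p=0$ at the pole. As a function of real variables, $p$ is even in $y$ and harmonic for $y>0$. There its partial derivatives are
\[ p_x=\frac{a^2-2ay-y^2}{(a^2+y^2)^2},\qquad p_y=\frac{y^2-2ay-a^2}{(a^2+y^2)^2}. \]
In particular,
\begin{equation}\label{eq:signs}
p_y<0\quad\text{and}\quad p_x+p_y=\frac{-4ay}{(a^2+y^2)^2}<0\qquad\text{for }0<y<a.
\end{equation}
On the sector
\[ \Gamma=\{(x,y)\in\Z^2:\ 8s\le a<r,\ \ a/2\le y\le3a/4\} \]
both $p_x$ and $p_y$ are at most $-ca^{-2}$.

For $z$ off the axes, let $\theta_t(z)\in\Z^2$ be the sum of the directions of $e_z^1,\dots,e_z^t$. Given a sign $\sigma=\pm$, we say that $\rho$ is \emph{$\sigma$-aligned} if for $t=1,2,3$,
\begin{align*}
\sigma\,\theta_t(z)\cdot\grad p(z)&\ge0&&\text{whenever }1\le|y|<a<r,\\
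-\sigma\,\theta_t(z)&\in\{(0,1),(1,1),(1,0)\}&&\text{whenever }z\in\Gamma.
\end{align*}

In the next two lemmas we assume that $r$ is sufficiently large, and that $\rho$ agrees with a balanced system at all but at most $400r^2$ sites of $D_n$. Theorem~\ref{thm:main} and \eqref{eq:sup} then give
\begin{equation}\label{eq:apriori}
\eta_n^\pm\le s/2,\qquad |v(z)|\le Cr\sqrt{\log r}\quad\text{for }|z|>n-20r.
\end{equation}
In particular $\Gamma\subset D_{n-s}\subset A$.

\begin{lemma}\label{lem:mod4}
Let $\lambda=\lfloor r^{2/3}\rfloor$. Every $\lambda\times\lambda$ box $B\subset\Gamma$ contains at least $c\lambda^2$ sites at which $4$ does not divide $u$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of such sites. The box lies in the open first quadrant, where $\Delta=\Delta^*$ is the usual Laplacian. On $B$ we have $Tu=1=\Delta^*\bar u$, and so $\Delta v=\Delta^*u-Tu$. This is bounded by $3$ in absolute value, and it vanishes at $z$ if $4$ divides $u$ at all four neighbors of $z$.

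Choose a cutoff $0\le\psi\le1$ that equals $1$ on the concentric box of side $\lambda/2$ and vanishes outside the concentric box of side $3\lambda/4$, with $|\nabla\psi|\le C/\lambda$ and $|\Delta\psi|\le C/\lambda^2$. We have
\[ \Delta(\psi v)(z)=\psi(z)\Delta v(z)+v(z)\Delta\psi(z)+\frac14\sum_{\src(e)=z}\nabla\psi(e)\nabla v(e). \]
Using \eqref{eq:apriori} for the second term and \eqref{eq:energy} for the third, we get
\[ \sum_z\bigl(\Delta(\psi v)\bigr)^2\le C\nu+C\frac{r^2\log r}{\lambda^2}+C\frac{\lambda^2+r^2}{\lambda^2}\le C\nu+C\lambda\log\lambda. \]

Let $\partial_1,\partial_2$ be the forward differences in the two coordinates. If $\omega_1,\omega_2$ are the moduli of their Fourier multipliers, then the usual Laplacian has multiplier $-(\omega_1^2+\omega_2^2)/4$. By Plancherel's theorem,
\[ \sum_z\bigl(\partial_1\partial_2(\psi v)\bigr)^2\le4\sum_z\bigl(\Delta(\psi v)\bigr)^2. \]
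On the other hand, $\partial_1\partial_2\bar u=2$ on every unit square in $B$. If $4$ divides $u$ at the corners of such a square, then $\partial_1\partial_2v\equiv2\bmod4$ there. So the left side is at least $4(\lambda^2/5-4\nu)$. It follows that $\nu\ge c\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:tip}
If $\rho$ is $\sigma$-aligned, then $\eta_n^\sigma\ge c\log r$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $h=\chi(a/r)\,p$. Only sites in
\[ X=\{z:\ |z|\le n+s/2,\ \ a\le2r+1\} \]
contribute to \eqref{eq:basic}. On $X$ we have $x\ge n-2r>0$ and $a-|y|=n+s-|z|\ge s/2$. So $X$ has at most $2a$ sites with a given value of $a$.

On a layer $L_j$ with $j\le n+s/2$, writing $l=n+s-j$, we have $h\ge0$ and $\sum_{L_j}h\le\sum_{y\in\Z}l/(l+|y|)^2\le3$. Therefore
\begin{equation}\label{eq:layers}
\sigma\Bigl(\sum_Ah-\sum_{D_n}h\Bigr)\le3\eta_n^\sigma.
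\end{equation}

Next we bound $\Delta h$ on $X$. On either side of the axis, the derivatives of $p$ of order $m$ are $O(a^{-m-1})$. Off the axis, Taylor's formula and the harmonicity of $p$ give $|\Delta h|\le Ca^{-4}+Cr^{-3}$. On the axis,
\[ \Delta h(x,0)=\tfrac12h(x+1,0)+\tfrac12h(x,1)-h(x,0). \]
By \eqref{eq:signs}, $p_x+p_y$ vanishes as $y\downarrow0$, so $|\Delta h|\le Ca^{-3}+Cr^{-2}$ there. Summing gives $\sum_X|\Delta h|\le Cs^{-2}+C/r\le C/r$. By \eqref{eq:apriori},
\begin{equation}\label{eq:small}
\Bigl|\sum_zv\,\Delta h\Bigr|\le C\sqrt{\log r}.
\end{equation}

It remains to estimate the rounding errors. On $X$ we have $|\eps_z(u,h)|\le Ca^{-2}$, so the sites with $y=0$ or $a\ge r$ contribute $O(1)$. At the other sites of $X$, with $t=u(z)\bmod4$ and $\theta_0=0$,
\[ \eps_z(u,h)=\theta_t(z)\cdot\grad p(z)+O(a^{-3}). \]
The remainders sum to $O(1)$. After multiplication by $\sigma$, the main term is nonnegative, and it is at least $ca^{-2}$ if $z\in\Gamma$ and $t\ne0$.

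For each power of two $l\in[8s,r/2]$, the part of $\Gamma$ with $l\le a<2l$ contains at least $c(l/\lambda)^2$ disjoint boxes of side $\lambda$. By Lemma~\ref{lem:mod4}, its main terms contribute at least $c$. There are at least $c\log r$ such values of $l$, so
\[ \sigma\sum_z\eps_z(u,h)\ge c\log r-C. \]
Together with \eqref{eq:basic}, \eqref{eq:layers} and \eqref{eq:small}, this proves the lemma.
\end{proof}

The half-turn $z\mapsto-z$ is an automorphism of $\hat\Z^2$. It preserves balance, clockwise orders and the errors $\eta_n^\pm$. So both errors are at least $c\log r$ if $\rho$ is $(-)$-aligned and its image under the half-turn is $(+)$-aligned.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $r=\lfloor\sqrt k/10\rfloor\le n/10$. We can make $\rho_0$ $\sigma$-aligned by changing only the initial rotors at the sites with $1\le|y|<a<r$. On $\Gamma$, use $\mathsf{NESW}$ if $\sigma=-$, and $\mathsf{SWNE}$ if $\sigma=+$. At each of the other sites, the inner products of $\sigma\grad p$ with the four directions sum to zero. Starting the clockwise order just after a minimal partial sum makes all partial sums nonnegative.

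At most $r^2$ sites are changed, and all of them have $x>0$. Make these changes with $\sigma=-$ at the tip $(n,0)$, and through the half-turn with $\sigma=+$ at the tip $(-n,0)$. The resulting system is clockwise and differs from $\rho_0$ at no more than $2r^2\le k$ sites. Lemma~\ref{lem:tip} gives $\eta_n^\pm\ge c\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrant}]
Let $r=\lfloor n/10\rfloor$. For large $n$ we have $|D_n|\le400r^2$, so Lemma~\ref{lem:tip} applies. In the open first quadrant, the ordering $\mathsf{NEWS}$ gives
\[ \theta_1=(0,1),\qquad\theta_2=(1,1),\qquad\theta_3=(0,1). \]
By \eqref{eq:signs}, $\theta_t\cdot\grad p<0$ for $0<y<a$. The ordering $\mathsf{SEWN}$ in the fourth quadrant is the mirror image of $\mathsf{NEWS}$, and $p$ is even in $y$. Hence the system is $(-)$-aligned, for every $n$. The half-turn preserves the sign of $xy$ and reverses all directions. It therefore replaces each $\theta_t$ by $-\theta_t$, and the image is $(+)$-aligned. Lemma~\ref{lem:tip} gives $\eta_n^\pm\ge c\log n$.
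\end{proof}

\end{document}
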